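\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}

\begin{document}
\title[Mean dimension of self-products]{Mean dimension of self-products:\\A direct proof of the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B02; 54F45.}
\keywords{Mean dimension; Product space; F\o lner sequence.}

\begin{abstract}
Let an infinite countable amenable group $G$ act continuously on a compact metrizable space $X$. Jin and Qiao proved that $\mdim(X^n,G)=n\cdot\mdim(X,G)$ for every positive integer $n$. Their argument passes to sofic mean dimension and returns by Li's comparison theorem. We give a half-page proof from the definition of mean dimension. It rests on the observation that $n$ disjoint right translates of a F\o lner set form a F\o lner set $n$ times as large. No sofic approximation is used and no tiling is constructed.
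\end{abstract}
\maketitle

\section{Main result}
Mean dimension, introduced by Gromov \cite{Gromov} and developed for amenable group actions by Lindenstrauss and Weiss \cite{LW}, counts the parameters per group element needed to describe a dynamical system. This note gives a direct proof of the formula for the \textit{mean dimension of a self-product}. The present section states the formula and compares the proof with earlier work. Section 2 recalls the definitions, and Section 3 contains the proof.

Groups are countable and discrete, spaces are nonempty, and $\mathbb{N}=\{1,2,\dots\}$. We write $\mdim(X,G)\in[0,+\infty]$ for the mean dimension of a continuous action of an amenable group $G$ on a compact metrizable space $X$.

\medskip

Lindenstrauss and Weiss \cite{LW} showed that
$$\mdim(X\times Y,G)\le\mdim(X,G)+\mdim(Y,G),$$
and Tsukamoto \cite{Tsukamoto} found systems for which the inequality is strict. For covering dimension the corresponding inequality can be strict even when the two factors coincide. Jin and Qiao \cite{JQ} discovered that this cannot happen for the mean dimension of an action of an infinite group.

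\begin{theorem}[Main theorem; Jin--Qiao]\label{main}
Let $G$ be an infinite amenable group acting continuously on a compact metrizable space $X$. Then for every $n\in\mathbb{N}$,
$$\mdim(X^n,G)=n\cdot\mdim(X,G).$$
\end{theorem}

\begin{remark}
The value $+\infty$ is allowed, and nothing further is assumed about the action or the space. Our proof gives the equality already at each fixed scale $\epsilon>0$; see \eqref{scale}.
\end{remark}

\begin{remark}
The formula can fail for finite groups \cite[Remark 1.3]{JQ}. We use that $G$ is infinite only once, to find room for $n$ disjoint translates of a finite set.
\end{remark}

The proof in \cite{JQ}, the only earlier one we know for general $G$, replaces a sofic approximation sequence by $n$ copies of itself and compares the resulting spaces of approximately equivariant maps. It then applies Li's theorem \cite[Section 3]{Li} that sofic and classical mean dimension agree for infinite amenable groups. That theorem is proved by quasi-tiling sofic approximations and estimating dimension in both directions.

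We place the $n$ copies \textit{inside the group}. A F\o lner set $F$ is replaced by a disjoint union $Fg_1\cup\dots\cup Fg_n$, and $X$ is mapped to $X^n$ by $x\mapsto(g_1x,\dots,g_nx)$. Sofic mean dimension and Li's theorem then drop out, and no other theorem takes their place. We need only that mean dimension is well defined and that $\dim(P^n)\le n\dim(P)$.

The ingredients have precedents. The idea of comparing two approximation sequences is due to Jin and Qiao, who also give the direct argument for $G=\mathbb{Z}$ and $n=2$, using the map $x\mapsto(x,T^Nx)$ \cite[Remark 3.4]{JQ}. Our proof extends that argument. Forming an almost invariant set from disjoint translates of almost invariant sets is a standard device. It occurs, for the tiles of a quasi-tiling, within Li's proof \cite[Section 3]{Li}, and recently in \cite[Lemma 3.1]{QLZ}. The contribution of this note is that the device alone proves Theorem \ref{main}.

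\section{A short review of mean dimension}

\subsection{Amenable groups}
A \textbf{F\o lner sequence} of a group $G$ is a sequence $\{F_k\}_{k\in\mathbb{N}}$ of nonempty finite subsets of $G$ with
$$\lim_{k\to\infty}\frac{|gF_k\triangle F_k|}{|F_k|}=0\quad\text{for every }g\in G.$$
The group is \textbf{amenable} if it has one. As in \cite{JQ}, the sets $F_k$ need not increase or exhaust $G$.

\subsection{Product actions}
Let $G$ act continuously on a compact metrizable space $X$ with a compatible metric $\rho$. We give $X^n$ the \textbf{product action} $g(x_1,\dots,x_n)=(gx_1,\dots,gx_n)$ and the compatible metric
$$\rho^{(n)}\bigl((x_j)_j,(y_j)_j\bigr)=\max_{1\le j\le n}\rho(x_j,y_j).$$
For a nonempty finite set $F\subset G$ put
$$\rho_F(x,y)=\max_{g\in F}\rho(gx,gy).$$
The metric $\rho^{(n)}_F$ on $X^n$ is obtained from $\rho^{(n)}$ in the same way, so that
\begin{equation}\label{max}
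\rho^{(n)}_F\bigl((x_j)_j,(y_j)_j\bigr)=\max_{1\le j\le n}\rho_F(x_j,y_j).
\end{equation}

\subsection{Dimension}
We write $\dim$ for covering dimension. Compact metrizable spaces satisfy the classical inequality $\dim(P\times Q)\le\dim(P)+\dim(Q)$.

Let $\epsilon>0$. A continuous map $f$ from $X$ to a compact metrizable space $P$ is an \textbf{$\epsilon$-embedding} for $\rho$ if $\rho(x,y)<\epsilon$ whenever $f(x)=f(y)$. The least value of $\dim(P)$ over all such maps is denoted by $\Widim_\epsilon(X,\rho)$. It is finite, as one sees by mapping $X$ to the nerve of a fine open cover.

\subsection{Mean dimension}\label{definition}
Let $G$ be amenable with a F\o lner sequence $\{F_k\}_{k\in\mathbb{N}}$. The \textbf{mean dimension} of the action is $\mdim(X,G)=\lim_{\epsilon\to0}\mdim_\epsilon(X,\rho)$, where
\begin{equation}\label{def}
\mdim_\epsilon(X,\rho)=\lim_{k\to\infty}\frac{\Widim_\epsilon(X,\rho_{F_k})}{|F_k|}.
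\end{equation}
The definition is justified by two standard facts. First, the limit \eqref{def} exists, is finite, and \textit{is the same for all F\o lner sequences}. This is the Ornstein--Weiss lemma \cite[Appendix]{LW}, which asserts these properties of $\lim_k\varphi(F_k)/|F_k|$ for every monotone, subadditive, right-invariant function $\varphi$ from the nonempty finite subsets of $G$ to $[0,+\infty)$; here $\varphi(F)=\Widim_\epsilon(X,\rho_F)$. Second, the monotone limit as $\epsilon\to0$ does not depend on the compatible metric $\rho$.

\section{Proof of the main theorem}
Fix $G$, $X$ and $n$ as in Theorem \ref{main}, a compatible metric $\rho$ on $X$, and a F\o lner sequence $\{F_k\}_{k\in\mathbb{N}}$ of $G$.

For each $k$ choose $g_{k,1},\dots,g_{k,n}\in G$ successively, with $g_{k,j}$ outside the finite set $\bigcup_{i<j}F_k^{-1}F_kg_{k,i}$. This is possible because $G$ is infinite. The translates $F_kg_{k,1},\dots,F_kg_{k,n}$ are then pairwise disjoint, so their union
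$$E_k=F_kg_{k,1}\cup\dots\cup F_kg_{k,n}$$
has exactly $n|F_k|$ elements.

\begin{lemma}\label{folner}
The sets $E_k$ form a F\o lner sequence of $G$.
\end{lemma}
\begin{proof}
For $g\in G$ we have $gE_k\triangle E_k\subset\bigcup_{j=1}^n(gF_k\triangle F_k)g_{k,j}$. Hence
\[
\frac{|gE_k\triangle E_k|}{|E_k|}\le\frac{n\,|gF_k\triangle F_k|}{n\,|F_k|}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}[Key lemma]\label{key}
For all $\epsilon>0$ and $k\in\mathbb{N}$,
$$\Widim_\epsilon(X,\rho_{E_k})\le\Widim_\epsilon(X^n,\rho^{(n)}_{F_k})\le n\cdot\Widim_\epsilon(X,\rho_{F_k}).$$
\end{lemma}
\begin{proof}
The continuous map $\iota:X\to X^n$, $\iota(x)=(g_{k,1}x,\dots,g_{k,n}x)$, satisfies
$$\rho^{(n)}_{F_k}(\iota(x),\iota(y))=\max_{1\le j\le n}\,\max_{g\in F_k}\rho(gg_{k,j}x,gg_{k,j}y)=\rho_{E_k}(x,y).$$
Thus, if $f:X^n\to P$ is an $\epsilon$-embedding for $\rho^{(n)}_{F_k}$, then $f\circ\iota:X\to P$ is one for $\rho_{E_k}$. This gives the first inequality.

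If $h:X\to Q$ is an $\epsilon$-embedding for $\rho_{F_k}$, then by \eqref{max} the map $h\times\dots\times h:X^n\to Q^n$ is one for $\rho^{(n)}_{F_k}$. As $\dim(Q^n)\le n\dim(Q)$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide the inequalities of Lemma \ref{key} by $|F_k|=|E_k|/n$:
\begin{equation}\label{squeeze}
n\cdot\frac{\Widim_\epsilon(X,\rho_{E_k})}{|E_k|}\le\frac{\Widim_\epsilon(X^n,\rho^{(n)}_{F_k})}{|F_k|}\le n\cdot\frac{\Widim_\epsilon(X,\rho_{F_k})}{|F_k|}.
\end{equation}
Both $\{E_k\}$ and $\{F_k\}$ are F\o lner sequences, so both outer terms tend to $n\cdot\mdim_\epsilon(X,\rho)$ as $k\to\infty$. Therefore
\begin{equation}\label{scale}
\mdim_\epsilon(X^n,\rho^{(n)})=n\cdot\mdim_\epsilon(X,\rho).
\end{equation}
Letting $\epsilon\to0$ proves the theorem.
\end{proof}

\begin{remark}
For $G=\mathbb{Z}$, adjacent translates of an interval form a longer interval, so the argument can stay within a single F\o lner sequence. In a general group there is no evident way to fit translates of $F_k$ together into a later set $F_l$. Lemma \ref{folner} shows that they need not fit together at all. The F\o lner condition concerns multiplication on the left, so it survives right translation, however far apart the pieces are placed.

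The Ornstein--Weiss lemma serves only to make \eqref{def} meaningful. Indeed, suppose one defines $\mdim_\epsilon$ instead as the infimum, over all F\o lner sequences, of the lower limit of the ratios in \eqref{def}. Taking lower limits in \eqref{squeeze}, and then the infimum over $\{F_k\}$, yields \eqref{scale} with no appeal to that lemma.
\end{remark}

\end{document}
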